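\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\treg}{\mathfrak{t}^{\mathrm{reg}}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
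\newcommand{\Fl}{\mathcal{F}\ell}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Hessenberg Schubert classes and the eigenvalues]{Hessenberg Schubert classes in type $A$\\ do not depend on the eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Hessenberg Schubert variety} is the closure of a Bia{\l}ynicki-Birula cell in a regular semisimple Hessenberg variety $\Hess(S,h)$. We prove that in type $A$ its equivariant cohomology class is independent of the matrix $S$. More precisely, taking the closure of the cell commutes with specializing the eigenvalues, as long as they remain distinct.

The singularities of these varieties are less well behaved. We show that Hessenberg Schubert varieties need not be normal or Cohen--Macaulay, and that the number of their local branches along a cell can depend on $S$. In every Lie type we prove that the classes are constant outside finitely many rational hyperplanes. In type $C$ the classes, and even the sets of torus fixed points, do change on a hyperplane that is not a root hyperplane.
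\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Schubert varieties in the flag variety $\Fl(\C^n)=\GL_n(\C)/B$ are normal and Cohen--Macaulay, and their cohomology classes form the basis on which Schubert calculus is built \cite{Brion05}. Each of them is specified by a permutation. Their analogues in regular semisimple Hessenberg varieties depend on continuous parameters as well. This paper is about the effect of those parameters.

Let $h\colon[n]\to[n]$ be a nondecreasing function with $h(i)\ge i$, and let $S=\diag(c_1,\dots,c_n)$ have distinct eigenvalues. The Hessenberg variety
\[
\Hess(S,h)=\{V_\bullet\in\Fl(\C^n)\mid SV_i\subseteq V_{h(i)}\text{ for all }i\}
\]
is smooth, is stable under the diagonal torus $T$, and meets each opposite Schubert cell $\Omega_w^\circ=B^-wB/B$ in an affine space $\Omega^\circ_{w,h}(S)$ \cite{DPS}. The closure $\Omega_{w,h}(S)$ of this affine space is a \emph{Hessenberg Schubert variety}. Cho, Hong, and Lee \cite{CHL,CHL2} introduced the basis of $H_T^*(\Hess(S,h))$ formed by the classes $\sigma_{w,h}(S)$ of these varieties, in order to study Tymoczko's dot action \cite{Tym} and the Stanley--Stembridge conjecture; see \cite{CP} for recent progress.

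Restriction to the fixed points identifies $H_T^*(\Hess(S,h))$ with a subring of $\bigoplus_{u\in\Sn}H_T^*(\mathrm{pt})$ that does not depend on $S$. We can therefore compare the classes $\sigma_{w,h}(S)$ for different $S$. The following results hold uniformly in $S$. Write $\mathcal G_h$ for the set of $w\in\Sn$ with $w^{-1}(j+1)\le h(w^{-1}(j))$ for all $j<n$.

\begin{theorem}[\cite{CHL,HP,CHP,HLP}]\label{thm:known}
Let $w\in\mathcal G_h$.
\begin{enumerate}
\item The $T$-fixed points of $\Omega_{w,h}(S)$ form the Bruhat interval $[w,w_0]$.
\item If $w$ avoids the seven associated patterns of Cho, Huh, and Park \cite{CHP}, then $\Omega_{w,h}(S)$ is smooth.
\end{enumerate}
\end{theorem}

Thus the support of $\sigma_{w,h}(S)$ is combinatorial. It is much less clear that the class itself is. The isomorphism type of $\Hess(S,h)$ varies with $S$ in general \cite{BEH}. Moreover, $\Omega_{w,h}(S)$ is only one component of a non-transverse intersection, so a limit of such varieties could acquire further components when $S$ is specialized. The literature writes $\sigma_{w,h}$ without reference to $S$, but we know of no proof that the class is independent of $S$. The question matters even if one wishes to fix $S$, because left multiplication by a permutation $u$ relates cells of $\Hess(S,h)$ to cells of $\Hess(u^{-1}Su,h)$.

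Our main theorem settles this question. Let $\treg$ be the space of diagonal matrices with distinct eigenvalues.

\begin{thmx}[Theorem~\ref{thm:main}]\label{thmx:A}
Let $h$ be any Hessenberg function and $w\in\Sn$ any permutation. Let $\cZ$ be the closure of $\{(S,V_\bullet)\mid V_\bullet\in\Omega^\circ_{w,h}(S)\}$ in $\treg\times\Fl(\C^n)$. Then the fiber of $\cZ$ over every $S\in\treg$ is, as a set, $\Omega_{w,h}(S)$. Consequently $\sigma_{w,h}(S)$ does not depend on $S$.
\end{thmx}

In particular, the structure constants of the basis $\{\sigma_{w,h}\}$, the matrices of the dot action in this basis, and the degrees and equivariant multiplicities of Hessenberg Schubert varieties depend only on $h$ and the indexing permutations.

One might hope to prove Theorem~\ref{thmx:A} by showing that the decomposition into cells is topologically trivial over $\treg$. The second part of the next theorem shows that this is false.

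\begin{thmx}[Theorems~\ref{thm:nonCM} and~\ref{thm:branches}]\label{thmx:B}
\leavevmode
\begin{enumerate}
\item For $h=(2,4,6,6,6,6)$, $w=125364$, and every $S$, the variety $\Omega_{w,h}(S)$ is neither normal nor Cohen--Macaulay.
\item For every $k\ge3$ there are a Hessenberg function $h$ on $[2k]$ and permutations $w,u$ with the following property. The variety $\Omega_{u,h}(S)$ is a divisor in $\Omega_{w,h}(S)$, and the number of branches of $\Omega_{w,h}(S)$ at its general point takes each of the values $1,\dots,k-1$ as $S$ varies.
\end{enumerate}
\end{thmx}

For $k=3$, permuting the eigenvalues of $S$ can turn a transversal node into a cusp. Hence the local intersection cohomology of Hessenberg Schubert varieties, unlike that of Schubert varieties, is not determined by the indexing data.

Hessenberg Schubert varieties are defined in every Lie type; Insko, Precup, and Woo \cite{IPW} studied them for the minimal indecomposable Hessenberg space. Our last theorem describes how Theorem~\ref{thmx:A} changes outside type $A$.

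\begin{thmx}[Theorems~\ref{thm:alltypes} and~\ref{thm:typeC}]\label{thmx:C}
\leavevmode
\begin{enumerate}
\item For every semisimple group and every Hessenberg space, the conclusions of Theorem~\ref{thmx:A} hold on the complement in $\treg$ of finitely many rational hyperplanes through the origin.
\item In type $C_k$ with $k\ge3$ there is a Hessenberg Schubert variety whose class and whose set of $T$-fixed points change on the hyperplane $c_1+\dots+c_k=0$.
\end{enumerate}
\end{thmx}

The proof of Theorem~\ref{thmx:A} is symplectic. We lift the cell to a space of chains of flags joining $V_\bullet$ to $SV_\bullet$. This space carries a two-form whose restriction to the lifted cell has constant coefficients in logarithmic coordinates. An additional component of a limit would have the same dimension as the cell, which forces the form to have large rank on it. A residue computation then shows that a nontrivial monomial $\prod c_i^{\gamma_i}$ is constant along that component. This is impossible, because adding a scalar to $S$ does not change $\Hess(S,h)$.

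Several of the ingredients are known. The two-form comes from the theory of character varieties \cite{GHJW,AMM}; we use it in the shape given by Mellit \cite{Mel}, see also \cite{CGGS}. Lemma~\ref{lem:strata} is a variant of Mellit's description of this form on strata of the kind introduced by Deodhar \cite{Deo}. Passing from $S$ as a Lie algebra element to $S$ as a group element amounts to viewing type $A$ Hessenberg varieties as Lusztig varieties \cite{AN,BHL}. The idea that residues confine boundary components to rational hyperplanes is familiar from the theory of Bernstein--Sato ideals \cite{Sab,BMM}. We prove what we need about the two-form directly.

Section~\ref{sec:prelim} fixes notation and reduces Theorem~\ref{thmx:A} to a statement about families over curves. Section~\ref{sec:form} studies the two-form, and Section~\ref{sec:main} proves Theorem~\ref{thmx:A}. Theorems~\ref{thmx:B} and~\ref{thmx:C} are proved in Sections~\ref{sec:sing} and~\ref{sec:types}.

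\section{Preliminaries}\label{sec:prelim}

\subsection{Schubert cells.}
In this section $G$ is a connected complex reductive group with opposite Borel subgroups $B,B^-$, unipotent radicals $N,N^-$, maximal torus $T=B\cap B^-$, and Weyl group $W$. Gothic letters denote Lie algebras, and $\nu=\dim G/B$. We fix a representative in $G$ of each $w\in W$ and denote it by $w$ as well. For $G=\GL_n(\C)$ the group $B$ is upper triangular, the representatives are permutation matrices, and $s_i$ is the transposition $(i,i+1)$.

Let $\Omega_w$ be the closure of $\Omega_w^\circ=B^-wB/B$. In type $A$, a flag lies in $\Omega_w^\circ$ if and only if, for every $k$, the set $\{w(1),\dots,w(k)\}$ is the lexicographically first set $I$ for which the Pl\"ucker coordinate $p_I$ of $V_k$ is nonzero.

Each $g\in B^-wB$ can be written as $g=\beta wx$, with $\beta\in B^-$ and $x\in N$ depending regularly on $g$. The $T$-component of $\beta$ is independent of all choices. We call it $t(g)$.

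If $X$ is a normal variety, $\Delta\subset X$ is a prime divisor, and $t$ is a rational map from $X$ to $T$, then $\ord_\Delta t\in\ft$ denotes the cocharacter whose pairing with each character $\lambda$ is $\ord_\Delta\lambda(t)$.

\begin{lemma}\label{lem:order}
Let $g\colon X\to G$ be a morphism that sends a dense open subset of $X$ into $B^-wB$. If $g(\Delta)$ is disjoint from $B^-wB$, then $\ord_\Delta t(g)\neq0$.
\end{lemma}

\begin{proof}
Let $v_\lambda$ be a highest weight vector of regular dominant weight $\lambda$. The coefficient of $wv_\lambda$ in $gv_\lambda$ is a regular function on $G$. It equals $(w\lambda)(t(g))$ on $B^-wB$ and vanishes on $B^-uB$ for $u\succ w$ in the Bruhat order. Hence $\ord_\Delta(w\lambda)(t(g))>0$.
\end{proof}

\subsection{Families of Hessenberg Schubert varieties.}
A \emph{Hessenberg space} is a $B$-stable subspace $H\subseteq\fg$ containing $\fb$. For $S$ in the set $\treg$ of regular elements of $\ft$, put
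\[
\Hess(S,H)=\{gB\mid \Ad(g^{-1})S\in H\},\qquad \Omega^\circ_{w,H}(S)=\Omega_w^\circ\cap\Hess(S,H).
\]
Let $\Omega_{w,H}(S)$ be the closure of the latter, and let $\sigma_{w,H}(S)\in H_T^*(\Hess(S,H))$ be its class, viewed as an element of $\bigoplus_{u\in W}H_T^*(\mathrm{pt})$. A Hessenberg function $h$ corresponds to the space $H(h)$ of matrices $(a_{ij})$ with $a_{ij}=0$ for $i>h(j)$. Note that $H(h)$ is stable under both left and right multiplication by $B$.

Fix $w$ and $H$, and let $N'=N^-\cap wN^-w^{-1}$, so that $\Omega_w^\circ\cong N'$. The map $(S,x)\mapsto(S,\Ad(x^{-1})S-S)$ is an isomorphism $\treg\times N'\to\treg\times\fn'$, since it is triangular when the roots are ordered by height. The point $xwB$ lies in $\Hess(S,H)$ exactly when $\Ad(x^{-1})S-S\in\Ad(w)H$. Therefore
\[
\cZ^\circ\coloneqq\{(S,gB)\mid gB\in\Omega^\circ_{w,H}(S)\}\cong\treg\times\C^d
\]
over $\treg$, where
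\begin{equation}\label{eq:d}
d=\#\{\alpha>0\mid w\alpha>0,\ \fg_{-\alpha}\subset H\}.
\end{equation}
Let $\cZ$ be the closure of $\cZ^\circ$ in $\treg\times G/B$. Then $\cZ^\circ=\cZ\cap(\treg\times\Omega_w^\circ)$ is open in $\cZ$. For a smooth irreducible curve $\Gamma$ with a morphism to $\treg$, let $\cZ_\Gamma$ be the closure of $\Gamma\times_{\treg}\cZ^\circ$ in $\Gamma\times G/B$.

\begin{definition}
An element $S\in\treg$ is \emph{exceptional} if the fiber $\cZ_S$ is strictly larger than $\Omega_{w,H}(S)$ as a set.
\end{definition}

\begin{lemma}\label{lem:family}
\leavevmode
\begin{enumerate}
\item The exceptional elements form a proper closed subset of $\treg$.
\item If $S_0$ is exceptional, then there are a smooth irreducible curve $\Gamma\to\treg$ and a point $0\in\Gamma$ over $S_0$ such that the fiber of $\cZ_\Gamma$ over $0$ has a $d$-dimensional component $D$ disjoint from $\Omega_w^\circ$.
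\item The class $\sigma_{w,H}(S)$ is the same for all non-exceptional $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every component of $\cZ_S$ has dimension at least $d$, and the only one that meets $\Omega_w^\circ$ is $\Omega_{w,H}(S)$. So $S$ is exceptional if and only if the fiber of $\cZ\setminus\cZ^\circ$ over $S$ has dimension at least $d$. The variety $\cZ\setminus\cZ^\circ$ is proper over $\treg$ and has dimension less than $\dim\treg+d$, which gives the claim.

(2) Choose a point of $\cZ_{S_0}\setminus\Omega_{w,H}(S_0)$ and an irreducible curve in $\cZ$ that passes through it and meets $\cZ^\circ$. Let $\Gamma$ be the normalization of this curve, with $0$ over the chosen point. The fiber of $\cZ_\Gamma$ over $0$ has pure dimension $d$ and contains the chosen point, so it has a component other than $\Omega_{w,H}(S_0)$.

(3) Join two non-exceptional elements by a line, and let $\Gamma$ be the set of regular non-exceptional elements on it. The family $\cZ_\Gamma\to\Gamma$ is flat and $T$-stable. Its fiber over $S$ is supported on $\Omega_{w,H}(S)$ and is reduced along the open cell. Hence the class of $\Omega_{w,H}(S)$ in $H_T^*(G/B)$ is constant on $\Gamma$. At a fixed point $u$, this class restricts to $\sigma_{w,H}(S)(u)$ times the Euler class of the normal space $\Ad(u)(\fg/H)$ to $\Hess(S,H)$. This Euler class is nonzero and independent of $S$.
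\end{proof}

\subsection{Two-forms.}
If an alternating form has rank $\rho$, then its restriction to a subspace of codimension $c$ has rank at least $\rho-2c$. We use this fact together with the next lemma. Restriction of a differential form always means pullback.

\begin{lemma}\label{lem:residue}
Let $\Delta$ be a prime divisor on a normal variety, with local equation $\pi$ at its generic point. Let $\psi$ be an alternating form on a vector space $\V$. Let $\Theta=\bv\,d\pi/\pi+\Theta'$ be a $\V$-valued one-form, where $\bv\in\V$ and $\Theta'$ is regular at the generic point of $\Delta$, and put $\overline\Theta=\Theta'|_\Delta$. If the two-form $\Theta^*\psi$ is regular at the generic point of $\Delta$, then
\[
\psi(\bv,\overline\Theta)=0\qquad\text{and}\qquad(\Theta^*\psi)|_\Delta=\overline\Theta^*\psi.
\]
\end{lemma}

\begin{proof}
We have $\Theta^*\psi=(d\pi/\pi)\wedge\psi(\bv,\Theta')+\Theta'^*\psi$. Regularity means that $\psi(\bv,\Theta')=f\,d\pi+\pi\eta$ for some regular function $f$ and regular one-form $\eta$. This gives the first equality. The first summand of $\Theta^*\psi$ is then $d\pi\wedge\eta$, which restricts to zero on $\Delta$.
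\end{proof}

\section{A two-form on chains of flags}\label{sec:form}

In Sections~\ref{sec:form}--\ref{sec:sing} we take $G=\GL_n(\C)$, so that $\nu=\binom n2$. For matrix-valued one-forms we write $\langle\alpha,\beta\rangle=\tr(\alpha\wedge\beta)$. This pairing is antisymmetric and invariant under conjugation, and it satisfies
\begin{equation}\label{eq:triangle}
\langle\alpha,\beta\rangle+\langle\beta,\gamma\rangle+\langle\gamma,\alpha\rangle=\langle\beta-\alpha,\gamma-\alpha\rangle.
\end{equation}

\subsection{The space of chains.}
Let $E_{ij}$ be the matrix units, and put $b_i(z)=(1+zE_{i,i+1})s_i$. This matrix has the block $\left(\begin{smallmatrix}z&1\\1&0\end{smallmatrix}\right)$ in rows and columns $i,i+1$. As $z$ runs through $\C$, the flag $gb_i(z)B$ runs once through the flags that differ from $gB$ exactly in the $i$th subspace.

Fix a word $(i_1,\dots,i_m)$ with $s_{i_1}\cdots s_{i_m}=e$. Fix also a smooth irreducible variety $\Sigma$ and a morphism $S$ from $\Sigma$ to the invertible diagonal matrices with distinct eigenvalues. On $\Sigma\times G\times\C^m$, with coordinates $g_0\in G$ and $z_1,\dots,z_m$, define
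\[
g_k=g_{k-1}b_{i_k}(z_k)\quad(1\le k\le m),\qquad g_{m+1}=Sg_0 .
\]
Let $M$ be the subvariety defined by $g_mB=g_{m+1}B$. Put
\[
\fb_k=g_k\fb g_k^{-1},\qquad\fn_k=g_k\fn g_k^{-1},\qquad\xi_k=dg_k\,g_k^{-1},\qquad\delta=S^{-1}dS.
\]
For $1\le k\le m$ and $i=i_k$ we have
\begin{equation}\label{eq:step}
\xi_k=\xi_{k-1}+f_k\,dz_k,\qquad\text{where }f_k=g_{k-1}E_{i,i+1}g_{k-1}^{-1}=g_kE_{i+1,i}g_k^{-1}.
\end{equation}
Moreover, $\xi_{m+1}=\delta+S\xi_0S^{-1}$. Define the regular two-form
\[
\omega=\sum_{k=1}^{m+1}\langle\xi_{k-1},\xi_k\rangle+\langle\xi_0,\delta\rangle.
\]

\begin{lemma}\label{lem:rank}
The variety $M$ has pure codimension $\nu$ and is smooth over $\Sigma$. The restriction of $\omega$ to any fiber of $M\to\Sigma$ has rank at least $m$ at every point.
\end{lemma}

\begin{proof}
We work over a point of $\Sigma$, so $\delta=0$. For tangent vectors $\mathbf x,\mathbf x'$ of $G\times\C^m$ at a point of $M$, we denote the values of the forms $\xi_k$ by $\xi_k$ and $\xi_k'$, respectively.

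The linearized equation of $M$ is $\xi_m-\xi_{m+1}\in\fb_m$. When all $dz_k$ vanish, $\xi_m-\xi_{m+1}=\xi_0-S\xi_0S^{-1}$ can be any matrix with zero diagonal. These matrices and $\fb_m$ span $\fg$, because the orthogonal complement of their span for the trace form is $\ft\cap\fn_m=0$. This proves the first statement. The fibers have dimension $n+\nu+m$, so it remains to show that the kernel of $\omega$ on a fiber has dimension at most $n+\nu$.

Let $\mathbf x$ be in this kernel. There is a unique $\Lambda\in\fn_m=\fb_m^\perp$, depending linearly on $\mathbf x$, such that
\begin{equation}\label{eq:multiplier}
\omega(\mathbf x,\mathbf x')+\tr\bigl(\Lambda(\xi'_m-\xi'_{m+1})\bigr)=0
\end{equation}
for every tangent vector $\mathbf x'$ of $G\times\C^m$. Define $\gamma$ by $2\gamma=\xi_m+\xi_{m+1}-\Lambda$.

First take $\mathbf x'=\partial/\partial z_k$. Then $\xi_j'=f_k$ for $k\le j\le m$, and the other $\xi_j'$ vanish. Equation \eqref{eq:multiplier} becomes $\tr(f_k(\xi_{k-1}+\xi_k-2\gamma))=0$. Since $\tr(f_k^2)=0$, we get
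\begin{equation}\label{eq:orth}
\tr\bigl(f_k(\xi_k-\gamma)\bigr)=0\qquad(1\le k\le m).
\end{equation}
Next take $\mathbf x'$ with $\xi_0'=\dots=\xi_m'$ arbitrary. Then \eqref{eq:multiplier} gives
\[
\xi_0+S^{-1}(\xi_m-\Lambda)S=\xi_m+\xi_{m+1}-\Lambda .
\]
This says that $S^{-1}\gamma S=\gamma$, so $\gamma\in\ft$.

Put $\eta_k=\xi_k-\gamma$. Then
\[
\eta_{m+1}=S\eta_0S^{-1},\qquad \eta_m+\eta_{m+1}=\Lambda\in\fn_m,\qquad \eta_m-\eta_{m+1}\in\fb_m.
\]
In particular $\eta_m\in\fb_m$. Suppose that $\eta_k\in\fb_k$ for some $1\le k\le m$, and let $i=i_k$. By \eqref{eq:orth}, the upper triangular matrix $g_k^{-1}\eta_kg_k$ has zero $(i,i+1)$ entry. By \eqref{eq:step}, the matrix $g_k^{-1}\eta_{k-1}g_k$ differs from it by a multiple of $E_{i+1,i}$. Conjugating by $b_i(z_k)$, we see that $g_{k-1}^{-1}\eta_{k-1}g_{k-1}$ is upper triangular, and that its diagonal is that of $g_k^{-1}\eta_kg_k$ permuted by $s_i$.

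Thus $\eta_k\in\fb_k$ for all $k$. Since $s_{i_1}\cdots s_{i_m}=e$, the matrices $g_m^{-1}\eta_mg_m$ and $g_0^{-1}\eta_0g_0$ have the same diagonal. The matrix $g_m^{-1}\eta_{m+1}g_m$ has this diagonal too, because $g_mB=Sg_0B$. Now $\eta_m+\eta_{m+1}\in\fn_m$ shows that the diagonal is zero, that is, $\eta_0\in\fn_0$.

Finally, the linear map $\mathbf x\mapsto(\gamma,\eta_0)\in\ft\oplus\fn_0$ is injective on the kernel. Indeed, if $\gamma=\eta_0=0$, then $\xi_0=0$ and $\xi_k\in\fb_k$ for all $k$. Since $f_k\notin\fb_k$, equation \eqref{eq:step} gives $dz_k(\mathbf x)=0$ for $k=1,\dots,m$ in turn.
\end{proof}

\subsection{The form on Deodhar strata.}
For a sequence $\bu=(u_0,\dots,u_m)$ of permutations, let $M_\bu\subseteq M$ be the locus where $g_k\in B^-u_kB$ for all $0\le k\le m$. Suppose that $M_\bu$ is nonempty. Then $u_m=u_0$, and each $u_k$ is $u_{k-1}$ or $u_{k-1}s_{i_k}$. Let $q$ be the number of steps with $u_k=u_{k-1}$, and let $r$ be the number of steps at which the length goes up. The length goes down equally often, so
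\begin{equation}\label{eq:count}
m=q+2r.
\end{equation}
If $u_k=u_{k-1}$, let $\mathfrak l_k\subset\ft$ be the line spanned by $u_k(E_{ii}-E_{i+1,i+1})u_k^{-1}$, where $i=i_k$. Otherwise let $\mathfrak l_k=0$. On the vector space
\[
\V=\{(\delta,\tau_0,\dots,\tau_m)\in\ft^{m+2}\mid\tau_k-\tau_{k-1}\in\mathfrak l_k\text{ for }1\le k\le m\}
\]
define the alternating form
\[
\psi=\sum_{k=1}^m\langle\tau_{k-1},\tau_k\rangle+\langle\tau_m,\tau_0\rangle+\langle\tau_0+\tau_m,\delta\rangle,
\]
where the coordinates are regarded as $\ft$-valued linear forms. Finally, put $t_k=t(g_k)\colon M_\bu\to T$.

\begin{lemma}\label{lem:strata}
Every component of $M_\bu$ has codimension at most $r$ in $M$. On the smooth locus of $M_\bu$, the one-form
\[
\Theta=(S^{-1}dS,\ t_0^{-1}dt_0,\ \dots,\ t_m^{-1}dt_m)
\]
takes values in $\V$, and $\omega=\Theta^*\psi$.
\end{lemma}

\begin{proof}
Let $\mathcal A\subseteq\Sigma\times G\times\C^m$ be the locus where $g_k\in B^-u_kB$ for all $0\le k\le m$. We construct factorizations $g_k=\beta_ku_kx_k$ on $\mathcal A$, with $\beta_k\in B^-$ and $x_k\in N$, starting from any such factorization of $g_0$.

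Let $i=i_k$, and let $R_i\subset N$ be the subgroup of matrices with zero $(i,i+1)$ entry. We can write $x_{k-1}b_i(z_k)=b_i(y_k)x_k'$, where $y_k=z_k+(x_{k-1})_{i,i+1}$ and $x_k'\in R_i$. There are three cases. The displayed matrices are blocks in rows and columns $i,i+1$.
\begin{itemize}
\item If $u_{k-1}(i)>u_{k-1}(i+1)$, then $u_k=u_{k-1}s_i$ for all $y_k$. Put $\alpha_k=\left(\begin{smallmatrix}1&y_k\\0&1\end{smallmatrix}\right)$ and $x_k''=1$.
\item If $u_{k-1}(i)<u_{k-1}(i+1)$ and $y_k=0$, then $u_k=u_{k-1}s_i$. Put $\alpha_k=x_k''=1$.
\item If $u_{k-1}(i)<u_{k-1}(i+1)$ and $y_k\ne0$, then $u_k=u_{k-1}$. Put $\alpha_k=\left(\begin{smallmatrix}y_k&0\\1&-1/y_k\end{smallmatrix}\right)$ and $x_k''=\left(\begin{smallmatrix}1&1/y_k\\0&1\end{smallmatrix}\right)$.
\end{itemize}
In each case $b_i(y_k)=\alpha_ku_{k-1}^{-1}u_kx_k''$ and $u_{k-1}\alpha_ku_{k-1}^{-1}\in B^-$. So we may take
\[
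\beta_k=\beta_{k-1}u_{k-1}\alpha_ku_{k-1}^{-1},\qquad x_k=x_k''x_k'.
\]
It follows that $\Theta$ takes values in $\V$, and that $\mathcal A$ is irreducible of codimension $\ell(u_0)+r$. On $\mathcal A$, both $g_mB$ and $Sg_0B$ lie in the affine space $\Omega_{u_0}^\circ$ of dimension $\nu-\ell(u_0)$. Hence $M_\bu$ is cut out of $\mathcal A$ by $\nu-\ell(u_0)$ equations. Its components thus have codimension at most $\nu+r$ in $\Sigma\times G\times\C^m$, and at most $r$ in $M$.

Put $\beta_{m+1}=S\beta_0$ and $\zeta_k=d\beta_k\,\beta_k^{-1}$. Then $\xi_k-\zeta_k$ takes values in $\fn_k$ for $0\le k\le m+1$. We claim that on $M_\bu$ the left side of \eqref{eq:triangle} vanishes for each of the triples
\[
(\zeta_{k-1},\xi_{k-1},\xi_k)\quad\text{and}\quad(\zeta_{k-1},\zeta_k,\xi_k),\qquad1\le k\le m+1.
\]
For $k\le m$, all differences within the first triple take values in $\fn_{k-1}$, on which the trace form vanishes. For the second triple, conjugate by $(\beta_{k-1}u_{k-1})^{-1}$. Then $\zeta_k-\zeta_{k-1}$ becomes $d\alpha_k\,\alpha_k^{-1}$, which is $dy_k$ times a matrix supported in the block. The form $\xi_k-\zeta_{k-1}$ becomes $E_{i,i+1}\,dy_k$ plus a form with values in the Lie algebra of $R_i$. This Lie algebra is orthogonal to the block, and $dy_k\wedge dy_k=0$, so the pairing vanishes. For $k=m+1$ we have $\fn_{m+1}=\fn_m$, and $\xi_{m+1}-\xi_m$ takes values in $\fb_m$. So in each triple all differences take values in $\fb_m$, and one of them takes values in $\fn_m$. This proves the claim.

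The two vanishings together give
\[
\langle\xi_{k-1},\xi_k\rangle=\langle\zeta_{k-1},\zeta_k\rangle+\langle\zeta_k,\xi_k\rangle-\langle\zeta_{k-1},\xi_{k-1}\rangle .
\]
We sum over $k$ and use
\[
\langle\zeta_{m+1},\xi_{m+1}\rangle=\langle\delta+\zeta_0,\delta+\xi_0\rangle=\langle\zeta_0,\xi_0\rangle+\langle\zeta_0,\delta\rangle-\langle\xi_0,\delta\rangle.
\]
The result is
\[
\omega=\sum_{k=1}^{m+1}\langle\zeta_{k-1},\zeta_k\rangle+\langle\zeta_0,\delta\rangle.
\]
The forms $\zeta_k$ are lower triangular, so only their diagonal parts contribute. These are $t_k^{-1}dt_k$ for $k\le m$, and $\delta+t_0^{-1}dt_0$ for $k=m+1$. Hence $\omega=\Theta^*\psi$.
\end{proof}

\section{Independence of the classes}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $h$ be a Hessenberg function on $[n]$ and let $w\in\Sn$. Then no element of $\treg$ is exceptional, and $\sigma_{w,h}(S)$ is independent of $S\in\treg$.
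\end{theorem}

\begin{proof}
By Lemma~\ref{lem:family}~(3) it suffices to prove the first statement. Suppose that $S_0=\diag(c_1,\dots,c_n)$ is exceptional, and take $\Gamma$ and $D$ as in Lemma~\ref{lem:family}~(2).

\smallskip
\textbf{Step 1: adding a scalar.}
Write $S_\Gamma$ for the morphism $\Gamma\to\treg$ and $a$ for the coordinate on $\C$. Let $\Sigma\subseteq\Gamma\times\C$ be the open subset on which $S\coloneqq S_\Gamma+a\cdot\mathrm{Id}$ is invertible, and let $\Sigma_0=\Sigma\cap(\{0\}\times\C)$. Adding a scalar matrix does not change a Hessenberg variety. Hence the closure $\cZ_\Sigma$ of $\cZ_\Sigma^\circ=\Sigma\times_{\treg}\cZ^\circ$ in $\Sigma\times G/B$ is the pullback of $\cZ_\Gamma$. It contains $\Sigma_0\times D$ as a prime divisor.

\smallskip
\textbf{Step 2: lifting to chains.}
We say that a pair of flags $(gB,g'B)$ has position $z\in\Sn$ if $g^{-1}g'\in BzB$. Let $z$ be the position of $(F,SF)$ for a general point of $\cZ^\circ_\Sigma$ with flag $F$. The space $H(h)$ meets $BzB$, so it contains $BzB$. Therefore the locus
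\[
\cZ'\subseteq\Sigma\times\Omega_w^\circ\quad\text{where $(F,SF)$ has position $z$}
\]
is contained in $\cZ^\circ_\Sigma$, and it is dense and open there.

Choose a reduced word $(j_1,\dots,j_l)$ for $z$. Let $\mathcal B$ be the variety of tuples consisting of a point of $\Sigma$ and flags $F_0,\dots,F_l$, such that $F_l=SF_0$ and $F_{k-1},F_k$ differ at most in the $j_k$th subspace. By the basic properties of Bott--Samelson varieties \cite{Brion05}, the position of $(F_0,F_l)$ is at most $z$, and it equals $z$ on an open subset of $\mathcal B$. The projection $\mathcal B\to\Sigma\times G/B$ that remembers $F_0$ is proper, and it is an isomorphism over $\cZ'$. So the closure $\widehat\cZ$ of the preimage of $\cZ'$ is irreducible, and it maps properly and birationally onto $\cZ_\Sigma$.

Now form the variety $M$ of Section~\ref{sec:form} for $\Sigma$ and the doubled word $(j_1,j_1,j_2,j_2,\dots,j_l,j_l)$. Thus $m=2l$, and the product of the corresponding reflections is $e$. Setting $F_k=g_{2k}B$ defines a morphism $M\to\mathcal B$. To lift a point of $\mathcal B$, one chooses a representative $g_0$ of $F_0$ and, for each $k$, a flag different from $F_{k-1}$ and $F_k$ on the projective line of type $j_k$ through them. Hence $M\to\mathcal B$ is smooth and surjective, with irreducible fibers of constant dimension.

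Let $Y\subseteq M$ be the preimage of $\widehat\cZ$. It is irreducible. Let $X$ be its normalization. By construction, $X$ contains a prime divisor $\Delta$ that dominates $\Sigma_0\times D$.

Let $\bu$ be the sequence for which $Y\cap M_\bu$ is dense in $Y$. Then $u_0=w$. The open subset of $M_\bu$ where $(g_0B,g_mB)$ has position $z$ is nonempty, and it lies over $\cZ'$. So it is contained in $Y$. With the notation of Lemma~\ref{lem:strata}, it follows that $Y$ has codimension at most $r$ in $M$, and that $\omega=\Theta^*\psi$ on a dense open subset of $X$.

\smallskip
\textbf{Step 3: comparing ranks.}
Let $\pi$ be a local equation of $\Delta$. The entries of $\Theta$ are logarithmic differentials, so $\Theta=\bv\,d\pi/\pi+\Theta'$, where $\Theta'$ is regular at the generic point of $\Delta$ and
\[
\bv=(0,\ \ord_\Delta t_0,\ \dots,\ \ord_\Delta t_m)\in\V.
\]
The first component of $\Theta'$ is $\delta$. Since $D$ is disjoint from $\Omega_w^\circ$, Lemma~\ref{lem:order} gives $\ord_\Delta t_0\ne0$. The form $\omega$ is regular on $M$, hence on the smooth locus of $X$. By Lemma~\ref{lem:residue},
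\begin{equation}\label{eq:onDelta}
\psi(\bv,\overline\Theta)=0\qquad\text{and}\qquad\omega|_\Delta=\overline\Theta^*\psi .
\end{equation}

At a general point of $\Delta$, let $\mathcal K$ be the tangent space to the fiber of $\Delta\to\Sigma_0$. The finite map $\Delta\to M$ is an immersion at this point, and $\dim\mathcal K=\dim Y-2$. So $\mathcal K$ has codimension at most $r$ in the tangent space to a fiber of $M\to\Sigma$. By Lemma~\ref{lem:rank} and \eqref{eq:count}, the rank of $\omega$ on $\mathcal K$ is at least $m-2r=q$.

Let $\V_0\subset\V$ be the subspace $\delta=0$, and let $\V_1\subseteq\V_0$ consist of the vectors $(0,\gamma,\dots,\gamma)$ with $\gamma\in\ft$. Then $\dim\V_0/\V_1=q$. The definition of $\psi$ gives
\begin{equation}\label{eq:moment}
\psi\bigl((0,\gamma,\dots,\gamma),\,(\delta,\tau_0,\dots,\tau_m)\bigr)=2\tr(\gamma\delta).
\end{equation}
In particular $\psi$ induces a form on $\V_0/\V_1$. The map $\overline\Theta$ sends $\mathcal K$ into $\V_0$, and by \eqref{eq:onDelta} it pulls $\psi$ back to a form of rank at least $q$. Therefore $\psi$ is nondegenerate on $\V_0/\V_1$, and $\mathcal K$ maps onto $\V_0/\V_1$. By \eqref{eq:onDelta} again, the vector $\bv\in\V_0$ is orthogonal to the image of $\mathcal K$. Hence $\bv\in\V_1$. That is,
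\[
\bv=(0,\gamma,\dots,\gamma)\qquad\text{with }\gamma=\diag(\gamma_1,\dots,\gamma_n)=\ord_\Delta t_0\neq0.
\]

\smallskip
\textbf{Step 4: the contradiction.}
On $\Delta$ we have $S=S_0+a\cdot\mathrm{Id}$. So \eqref{eq:onDelta} and \eqref{eq:moment} give
\[
\sum_{i=1}^n\frac{\gamma_i}{c_i+a}\,da=0\qquad\text{on }\Delta.
\]
The function $a$ is nonconstant on $\Delta$, and the $c_i$ are distinct. Hence all $\gamma_i$ vanish, a contradiction.
\end{proof}

We may now write $\sigma_{w,h}$ for $\sigma_{w,h}(S)$. The dot action is given by $(u\cdot\sigma)(v)=u(\sigma(u^{-1}v))$. The theorem shows that it can be realized by cycles inside any one Hessenberg variety.

\begin{corollary}
For all $S\in\treg$ and $u,w\in\Sn$, the class $u\cdot\sigma_{w,h}$ is the class of the closure of $u\Omega_w^\circ\cap\Hess(S,h)$.
\end{corollary}

\begin{proof}
This closure is $u\,\Omega_{w,h}(u^{-1}Su)$, whose class is $u\cdot\sigma_{w,h}(u^{-1}Su)$. Apply Theorem~\ref{thm:main}.
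\end{proof}

\section{Singularities of Hessenberg Schubert varieties}\label{sec:sing}

Throughout this section $S=\diag(c_1,\dots,c_n)$, and $\ve_1,\dots,\ve_n$ is the standard basis. Angle brackets now denote linear spans.

\subsection{Failure of normality and of the Cohen--Macaulay property.}

\begin{theorem}\label{thm:nonCM}
Let $h=(2,4,6,6,6,6)$ and $w=125364$. For every $S\in\treg$, the variety $\Omega_{w,h}(S)$ fails Serre's condition $(S_2)$. In particular it is neither normal nor Cohen--Macaulay.
\end{theorem}

\begin{proof}
Let $K=\langle\ve_1,\dots,\ve_4\rangle$, $E=\langle\ve_5,\ve_6\rangle$, and $Q(t)=(t-c_5)(t-c_6)$. Let $U\subset\Hess(S,h)$ be the open set on which $V_1$ is spanned by a vector $v=\epsilon+y\ve_5+\ve_6$ with $\epsilon\in K$ and $y\neq0$. On $U$, the space $V_2=\langle v,Sv\rangle$ is complementary to $K$. So $V_{j+2}=V_2\oplus L_j$ for a flag $L_\bullet$ in $K$. Since $Q(S)v=Q(S)\epsilon$, we obtain
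\[
U\cong\C^*\times\{(\epsilon,L_\bullet)\mid Q(S)\epsilon\in L_2\}.
\]
The projection of $E$ to $K$ along $V_2$ is $\langle\epsilon,S\epsilon\rangle$.

Let $Y^\circ$ be the set of pairs $([\eta],L_\bullet)\in\PP(K)\times\Fl(K)$ with $\eta_1\eta_2\eta_3\neq0$ and
\[
L_1\subset\langle\eta,S\eta\rangle,\qquad L_2=L_1+\langle Q(S)\eta\rangle,\qquad L_3=\langle\eta,S\eta,S^2\eta\rangle.
\]
It is a $\PP^1$-bundle over an open subset of $\PP(K)$. Let $Y$ be its closure, and let
\[
\widetilde Z=\{(\epsilon,[\eta],L_\bullet)\mid([\eta],L_\bullet)\in Y,\ \epsilon\in\C\eta\}.
\]
Forgetting $[\eta]$ defines a proper birational map $f\colon\widetilde Z\to Z$ onto an irreducible variety of dimension $5$.

At a general point of $\C^*\times Z$ we have
\[
V_3=V_2+\langle v'\rangle,\qquad V_4=V_3+\langle S^2v\rangle,\qquad V_5=V_4+E,
\]
where $v\in\C^6$ and $v'\in E$ are general. By the Vandermonde formula, the first nonzero Pl\"ucker coordinates are $p_1$, $p_{12}$, $p_{125}$, $p_{1235}$, and $p_{12356}$. So the point lies in $\Omega_w^\circ$. As $\Omega_{w,h}(S)$ has dimension $6$ by \eqref{eq:d}, we conclude that $\Omega_{w,h}(S)\cap U=\C^*\times Z$.

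From now on we work over the open set of flags $L_\bullet$ for which $L_2$ contains no $\ve_i$ and $L_1=\langle x\rangle$ with $x_1x_2x_3\ne0$. Over this set $Y=Y^\circ$. Indeed, every point of $Y$ satisfies $Q(S)\eta\in L_2$ and $\dim(L_1+\langle\eta,S\eta\rangle)\le2$. The first condition shows that $\eta$ is not an eigenvector of $S$. The second then gives $x\in\langle\eta,S\eta\rangle$, so $\eta_1\eta_2\eta_3\neq0$.

Let $K_0=\langle\ve_1,\ve_2,\ve_3\rangle$, and let $Z_0\subset Z$ be the locus where $\epsilon=0$ and $L_3=K_0$. It has dimension at most $3$. The map $f$ is an isomorphism outside $Z_0$. Where $\epsilon\ne0$, its inverse is given by $[\eta]=[\epsilon]$. Where $L_3\ne K_0$, we have $\eta_4\ne0$, and $L_3$ is the kernel of the linear form with coefficients
\[
\frac{1}{\eta_i\prod_{j\le4,\,j\ne i}(c_i-c_j)}\qquad(1\le i\le4).
\]
So $[\eta]$ is a regular function of $L_3$ there.

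Consider a point $(0,L_\bullet)$ with $L_3=K_0$, and let $L_2$ be the kernel of a linear form $\phi$ on $K_0$. The numbers $y_i=\phi_ix_i$ for $i\le3$ are nonzero and have sum zero. A point of $\widetilde Z$ over $(0,L_\bullet)$ is given by $\eta=l(S)^{-1}x\in K_0$, where $l$ is a polynomial of degree at most one, taken up to scalars, with $l(c_1)l(c_2)l(c_3)\ne0$. The only condition on $l$ is $Q(S)\eta\in L_2$, that is,
\[
y_1Q(c_1)\,l(c_2)l(c_3)+y_2Q(c_2)\,l(c_1)l(c_3)+y_3Q(c_3)\,l(c_1)l(c_2)=0.
\]
This is a nonzero binary quadratic form in $l$, and none of its zeros has $l(c_i)=0$ for some $i\le 3$. As $(y_1,y_2,y_3)$ varies, these forms move in a pencil. The general member of a pencil of binary quadratic forms has two distinct zeros.

Thus $f$ is finite, is an isomorphism outside a subset of codimension at least two, and has a fiber with two points. If $Z$ satisfied $(S_2)$, the first two properties would give $f_*\mathcal O_{\widetilde Z}=\mathcal O_Z$, contradicting the third.
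\end{proof}

\subsection{Singularities that depend on the eigenvalues.}\label{sec:branches}
Let $k\ge3$ and $n=2k$. Define
\begin{equation}\label{eq:h}
h(i)=\begin{cases}i+2&\text{if }i\in\{k-1,k\},\\ \min\{i+1,n\}&\text{otherwise},\end{cases}
\end{equation}
and let $u=(k+1)\cdots(2k-1)\;1\;(2k)\;2\cdots k$ in one-line notation. By \eqref{eq:d}, the varieties $\Omega_{s_k,h}(S)$ and $\Omega_{u,h}(S)$ have dimensions $n$ and $n-1$. Put
\[
P_1(t)=\prod_{i\le k}(t-c_i),\qquad P_2(t)=\prod_{i>k}(t-c_i),\qquad R_S(x,y)=x^{k-1}(P_1-P_2)(y/x).
\]
Then $R_S$ is a nonzero binary form of degree $k-1$.

\begin{theorem}\label{thm:branches}
The variety $\Omega_{s_k,h}(S)$ contains $\Omega_{u,h}(S)$. Near a general point of the latter, it is isomorphic to the product of a smooth variety and a neighborhood of the origin in the plane curve
\begin{equation}\label{eq:curve}
R_S(x,y)+\prod_{i\le k}(y-c_ix)=0.
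\end{equation}
The number of its branches there is the number of distinct linear factors of $R_S$. Every nonzero binary form of degree $k-1$ equals $R_S$ for some $S\in\treg$.
\end{theorem}

\begin{proof}
Write $V_1=\langle v\rangle$ and $V_{n-1}=\ker\phi$. Let $U\subset\Hess(S,h)$ be the open set on which $v_i\ne0$ for $i>k$ and $\phi_i\neq0$ for $i\le k$. On $U$ we have, for $j\le k-1$,
\[
V_j=\langle v,Sv,\dots,S^{j-1}v\rangle,\qquad V_{n-j}=\ker\phi\cap\ker\phi S\cap\dots\cap\ker\phi S^{j-1}.
\]
The remaining conditions say that $\phi S^jv=0$ for $0\le j\le n-3$, and that $V_k$ is any subspace between $V_{k-1}$ and $V_{k+1}$. With $P=P_1P_2$, the equations mean that $v_i\phi_i=l(c_i)/P'(c_i)$ for a polynomial $l(t)=xt-y$.

The subtorus $T'=\{t\in T\mid t_1=t_n=1\}$ acts freely on $U$, and $U\cong T'\times U_0$. Here $U_0$ is defined by the normalization $v_i=1$ for $i>k$ and $\phi_i=1/P'(c_i)$ for $i\le k$. On $U_0$ we have
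\[
v_i=l(c_i)\quad(i\le k),\qquad\phi_i=l(c_i)/P'(c_i)\quad(i>k),
\]
so $U_0$ is a $\PP^1$-bundle over the $(x,y)$-plane.

The vector $v'=\sum_{i\le k}P_2(c_i)\ve_i$ satisfies $\phi S^jv'=\sum_{i\le k}c_i^j/P_1'(c_i)=0$ for $j\le k-2$. Hence $V_{k+1}=V_{k-1}\oplus\langle S^{k-1}v,v'\rangle$. We use the chart of $U_0$ with coordinates $(x,y,\mu)$ on which
\[
V_k=V_{k-1}+\langle S^{k-1}v+\mu v'\rangle.
\]
Up to a nonzero constant, the Pl\"ucker coordinate $p_{[k]}$ is
\[
\prod_{i\le k}l(c_i)\cdot\Bigl(1+\mu\sum_{i\le k}\frac{P_2(c_i)}{l(c_i)P_1'(c_i)}\Bigr).
\]
By the residue theorem for $P_2/(lP_1)$, the sum equals $x^{-1}\bigl(1-P_2(y/x)/P_1(y/x)\bigr)$. So $p_{[k]}$ is a nonzero constant multiple of
\[
\Phi=\prod_{i\le k}(y-c_ix)+\mu R_S(x,y).
\]
As $P_1$ and $P_2$ are coprime, the two binary forms here are coprime, and $\Phi$ is irreducible. At a point where $\Phi=0$ and all $l(c_i)$ are nonzero, we have $p_{[j]}\ne0$ for every $j\ne k$. Such a point lies in $\Omega_{s_k}^\circ$. Therefore $\Phi=0$ is the equation of $\Omega_{s_k,h}(S)$ in this chart.

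The points with $x=y=0$ and $\mu\ne0$ lie in $\Omega_u^\circ$, as one reads off from the bases above. Their $T'$-translates form a set of dimension $n-1$, which is thus dense in $\Omega_{u,h}(S)$. For $\mu\ne0$, the substitution $(x,y)\mapsto(\mu x,\mu y)$ turns $\Phi=0$ into \eqref{eq:curve}. This proves the first two assertions.

The curve \eqref{eq:curve} is parametrized birationally by
\[
(x:y)\longmapsto-\frac{R_S(x,y)}{\prod_{i\le k}(y-c_ix)}\,(x,y).
\]
So its branches at the origin correspond to the zeros of $R_S$ in $\PP^1$. Finally, let $R$ be a nonzero polynomial of degree at most $k-1$. For a general monic $P_1$ of degree $k$, the polynomial $P_1(P_1-R)$ has distinct roots. Taking $P_2=P_1-R$ proves the last assertion.
\end{proof}

\begin{example}
Let $h=(2,4,5,5,6,6)$, so that $s_3=124356$ and $u=451623$. For $S=\diag(1,2,3,5,6,7)$ we get $R_S=12(y^2-8xy+17x^2)$, and the transversal singularity is a node. For the permuted matrix $S'=\diag(1,5,6,2,3,7)$ we get $R_{S'}=12x^2$, and it is a cusp.

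The number of branches is a topological invariant. Hence no homeomorphism $\Omega_{s_3,h}(S)\to\Omega_{s_3,h}(S')$ respects the Schubert cells. The number of branches is also the rank of the lowest stalk of the intersection cohomology complex, so this stalk depends on $S$. By Theorem~\ref{thm:main}, the two varieties nevertheless have the same class.
\end{example}

\section{Other Lie types}\label{sec:types}

\subsection{Rational hyperplanes.}
Step 2 in the proof of Theorem~\ref{thm:main} uses the fact that $H(h)$ is stable under multiplication by $B$ on both sides. This has no analogue for a general group. Instead we use a Lie algebra version of the argument, which gives linear conditions on $S$.

\begin{theorem}\label{thm:alltypes}
Let $G$ be semisimple, let $H$ be a Hessenberg space, and let $w\in W$. There is a finite set of nonzero weights $\lambda$ such that each exceptional $S$ satisfies $\lambda(S)=0$ for one of them. The class $\sigma_{w,H}(S)$ is constant on the complement of these hyperplanes in $\treg$.
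\end{theorem}

\begin{proof}
Let $\kappa$ be the Killing form, and let $S_0$ be exceptional. We show that $\kappa(S_0,\gamma)=0$ for some nonzero cocharacter $\gamma$. This suffices by Lemma~\ref{lem:family}~(1) and~(3): an irreducible complex variety contained in a countable union of hyperplanes is contained in one of them.

Take $S\colon\Gamma\to\treg$ and $D$ as in Lemma~\ref{lem:family}~(2). Let $X$ be the normalization of the preimage of $\cZ_\Gamma$ in $\Gamma\times G$, and let $\Delta\subset X$ be a prime divisor dominating $\{0\}\times D$. Consider the regular one-form $\theta=\kappa(S,dg\,g^{-1})$ on $\Gamma\times G$. At each point of $\{0\}\times G$, the form $d\theta$ is $\pm\kappa(S_0,[\cdot,\cdot])$, which has rank $2\nu$. The image of $\Delta$ has codimension $\nu-d$ in $G$. Hence
\begin{equation}\label{eq:lower}
d\theta|_\Delta\text{ has rank at least $2d$ at a general point.}
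\end{equation}

On the dense open subset of $X$ where $g\in B^-wB$, write $g=\beta wx$ and $t=t(g)$. Then
\[
\theta=\kappa(S,t^{-1}dt)+\kappa(A,dx\,x^{-1}),\qquad A=\Ad(\beta w)^{-1}S\in H\cap\Ad(w^{-1})\fb^-.
\]
The space $H^\perp\subseteq\fn$ is an ideal of $\fb$. Let $N''$ be the subgroup of $N$ with Lie algebra $H^\perp+(\fn\cap\Ad(w^{-1})\fn^-)$. By \eqref{eq:d}, the quotient $N''\backslash N$ has dimension $d$. The coset $N''x$ depends only on $g$, and the resulting rational map from $X$ to $N''\backslash N$ is $N$-equivariant, hence dominant. It identifies the function field of $N''\backslash N$ with a subfield $\mathbb F\subseteq\C(X)$ of transcendence degree $d$. Since $A$ is orthogonal to the Lie algebra of $N''$, we can write
\begin{equation}\label{eq:theta}
\theta=\kappa(S,t^{-1}dt)+\sum_{j=1}^d\tau_j\,\frac{dy_j}{y_j},\qquad\tau_j\in\C(X),
\end{equation}
for any transcendence basis $y_1,\dots,y_d$ of $\mathbb F$.

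We choose this basis according to the valuation $\ord_\Delta$. If the valuation is trivial on $\mathbb F$, any basis will do. Suppose that it is nontrivial on $\mathbb F$. Elements whose residues are algebraically independent over the residue field of $\mathbb F$ are algebraically independent over $\mathbb F$. So this residue field has transcendence degree at least $\dim\Delta-(\dim X-d)=d-1$. We then choose $y_1$ with $\ord_\Delta y_1\ne0$, and units $y_2,\dots,y_d$ with algebraically independent residues.

In both cases the forms $dy_j/y_j$ are part of a basis of the module of one-forms with a logarithmic pole along $\Delta$, over the local ring of $\Delta$. The form $\theta-\kappa(S,t^{-1}dt)$ belongs to this module. Hence the $\tau_j$ are regular at the generic point of $\Delta$.

Put $\gamma=\ord_\Delta t$, which is nonzero by Lemma~\ref{lem:order}. As $\theta$ has no pole, taking residues in \eqref{eq:theta} gives
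\begin{equation}\label{eq:res}
\kappa(S_0,\gamma)+\sum_j\tau_j\ord_\Delta y_j=0\qquad\text{on }\Delta.
\end{equation}
Let $\pi$ be a local equation of $\Delta$. Divide $y_j$ by $\pi^{\ord_\Delta y_j}$ and $t$ by the value of $\gamma$ at $\pi$, and denote the restrictions to $\Delta$ by $\bar y_j$ and $\bar t$. This changes the right side of \eqref{eq:theta} by a regular multiple of $d\pi$, because of \eqref{eq:res}. Therefore
\[
\theta|_\Delta=\kappa(S_0,\bar t^{\,-1}d\bar t)+\sum_j\tau_j\frac{d\bar y_j}{\bar y_j},\qquad
d\theta|_\Delta=\sum_jd\tau_j\wedge\frac{d\bar y_j}{\bar y_j}.
\]
If the valuation were nontrivial on $\mathbb F$, then \eqref{eq:res} would make $\tau_1$ constant on $\Delta$. The rank of $d\theta|_\Delta$ would then be at most $2d-2$, contrary to \eqref{eq:lower}. So the valuation is trivial on $\mathbb F$, and \eqref{eq:res} reads $\kappa(S_0,\gamma)=0$.
\end{proof}

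\subsection{Exceptional elements in type $C$.}
Let $n=2k$ with $k\ge3$. Let $G=\Sp_{2k}(\C)$ preserve a symplectic form $(\cdot,\cdot)$ that pairs $\ve_i$ with $\ve_{n+1-i}$. Then $G/B$ is the variety of flags with $V_{n-j}=V_j^\perp$, and its Schubert cells are its nonempty intersections with those of $\Fl(\C^n)$. Let $H=\fg\cap H(h)$ with $h$ as in \eqref{eq:h}. The element $S=\diag(c_1,\dots,c_k,-c_k,\dots,-c_1)$ is regular when its $2k$ entries are distinct. Since $k\ge3$, there are regular elements with $c_1+\dots+c_k=0$.

\begin{theorem}\label{thm:typeC}
For $S\in\treg$, the variety $\Omega_{s_k,H}(S)$ contains a $T$-fixed point with $V_k=\langle\ve_{k+1},\dots,\ve_n\rangle$ if and only if $c_1+\dots+c_k\neq0$. In particular $\sigma_{s_k,H}(S)$ depends on $S$.
\end{theorem}

\begin{proof}
Consider the points of $\Hess(S,H)$ at which $V_1=\langle v\rangle$ has all coordinates nonzero. At such a point $V_j=\langle v,\dots,S^{j-1}v\rangle$ for $j\le k-1$. The condition $SV_{k-1}\subseteq V_{k-1}^\perp$ gives $(v,S^jv)=0$ for odd $j\le2k-3$, and the same equation holds automatically for even $j$. Taking orthogonal complements, we find
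\[
V_j=\{f(S)v\mid\deg f<j\}\qquad\text{for all }j\ne k.
\]
Conversely, any such $v$, together with any intermediate $V_k$, defines a point of $\Hess(S,H)$. Such vectors $v$ exist. Indeed, the $k-1$ equations are linear in the $k$ products $v_iv_{n+1-i}$, and all maximal minors of their matrix are nonzero by the Vandermonde formula.

Let $P_1(t)=\prod_{i\le k}(t-c_i)$ and $P_2(t)=\prod_{i\le k}(t+c_i)$. A point as above has $p_{[j]}\ne0$ for $j\ne k$. So it lies in $\Omega_{s_k}^\circ$ exactly when $V_k$ meets $\langle\ve_{k+1},\dots,\ve_n\rangle$ nontrivially, that is, when
\[
V_k=V_{k-1}+\langle P_1(S)v\rangle.
\]
These points form a nonempty open subset of $\Omega^\circ_{s_k,H}(S)$, so they are dense in $\Omega_{s_k,H}(S)$. At such a point, $p_{\{k+1,\dots,n\}}$ vanishes if and only if $P_2(S)v\in V_k$. This means that $\deg(P_1-P_2)\le k-2$, or equivalently that $c_1+\dots+c_k=0$.

If the sum is zero, this Pl\"ucker coordinate vanishes on all of $\Omega_{s_k,H}(S)$, and there is no fixed point of the stated kind. Otherwise, take a point where the coordinate is nonzero. Its limit under a regular antidominant or dominant one-parameter subgroup, whichever favors $\ve_{k+1},\dots,\ve_n$, is such a fixed point.

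The fixed points of $G/B$ are attractive. So the class of a $T$-stable subvariety restricts nontrivially to a fixed point exactly when the subvariety contains that point \cite[Section~4]{Brion97}. This gives the last assertion.
\end{proof}

Theorem~\ref{thm:main} shows that the type $A$ classes are functions of $w$ and $h$, but its proof does not produce a formula for them. It also concerns cycles only, and does not show that $\cZ$ is flat over $\treg$. We leave both points open.

\begin{problem}
Is there a combinatorial formula for the localizations $\sigma_{w,h}(u)$ in type $A$? Is the class of the structure sheaf of $\Omega_{w,h}(S)$ in equivariant $K$-theory independent of $S$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AN} A.~Abreu and A.~Nigro, \emph{An update on Haiman's conjectures}, Forum Math. Sigma \textbf{12} (2024), e86.

\bibitem{AMM} A.~Alekseev, A.~Malkin, and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

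\bibitem{BMM} J.~Brian\c con, Ph.~Maisonobe, and M.~Merle, \emph{\'Eventails associ\'es \`a des fonctions analytiques}, Proc. Steklov Inst. Math. \textbf{238} (2002).

\bibitem{Brion97} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem{Brion05} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005, 33--85.

\bibitem{BEH} P.~Brosnan, L.~Escobar, J.~Hong, D.~Lee, E.~Lee, A.~Mellit, and E.~Sommers, \emph{Automorphisms and deformations of regular semisimple Hessenberg varieties}, preprint, 2024.

\bibitem{BHL} P.~Brosnan, J.~Hong, and D.~Lee, \emph{Geometry of regular semisimple Lusztig varieties}, arXiv:2504.15868.

\bibitem{CGGS} R.~Casals, E.~Gorsky, M.~Gorsky, and J.~Simental, \emph{Algebraic weaves and braid varieties}, arXiv:2012.06931.

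\bibitem{CHL} S.~Cho, J.~Hong, and E.~Lee, \emph{Bases of the equivariant cohomologies of regular semisimple Hessenberg varieties}, arXiv:2008.12500.

\bibitem{CHL2} S.~Cho, J.~Hong, and E.~Lee, \emph{Permutation module decomposition of the second cohomology of a regular semisimple Hessenberg variety}, arXiv:2107.00863.

\bibitem{CHP} S.~Cho, J.~Huh, and S.~Park, \emph{Towards combinatorial characterization of the smoothness of Hessenberg Schubert varieties}, arXiv:2307.13334.

\bibitem{CP} S.~Cho and S.~Park, \emph{Permutation module decomposition of the cohomology of Hessenberg varieties associated with lollipop graphs}, arXiv:2607.03284.

\bibitem{DPS} F.~De Mari, C.~Procesi, and M.~A.~Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992), 529--534.

\bibitem{Deo} V.~V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. \textbf{79} (1985), 499--511.

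\bibitem{GHJW} K.~Guruprasad, J.~Huebschmann, L.~Jeffrey, and A.~Weinstein, \emph{Group systems, groupoids, and moduli spaces of parabolic bundles}, Duke Math. J. \textbf{89} (1997), 377--412.

\bibitem{HP} M.~Harada and M.~Precup, \emph{Torus fixed point sets of Hessenberg Schubert varieties in regular semisimple Hessenberg varieties}, Osaka J. Math. \textbf{60} (2023); arXiv:2112.13250.

\bibitem{HLP} J.~Hong, E.~Lee, and S.~Park, \emph{Intersections of Schubert varieties and smooth $T$-stable subvarieties of flag varieties}, arXiv:2506.21180.

\bibitem{IPW} E.~Insko, M.~Precup, and A.~Woo, \emph{Regular Hessenberg varieties for the minimal indecomposable Hessenberg space}, arXiv:2411.17487.

\bibitem{Mel} A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem{Sab} C.~Sabbah, \emph{Proximit\'e \'evanescente. II}, Compositio Math. \textbf{64} (1987), 213--241.

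\bibitem{Tym} J.~Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, in Toric topology, Contemp. Math. \textbf{460}, Amer. Math. Soc., 2008, 365--384.

\end{thebibliography}

\end{document}
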